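\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Spherical means on stratified groups]{On the spherical maximal function\\ on stratified groups of higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximal function over horizontal spheres on a stratified group of rank $n\geq3$, together with Stein's maximal functions $M^\alpha$ of order $\alpha$. In step at most two, the spherical maximal function is known to be bounded on $L^p$ exactly when $p>\frac{n}{n-1}$. We show that this theorem does not extend to any higher step. On the free group of step three and rank $n\geq31$, the exact range is $p>\frac32$. For $0<\alpha<1$ we prove that $M^\alpha$ is bounded for $p>\frac{2}{1+\alpha}$ in arbitrary step, and that no smaller threshold works for all groups of a given rank. The positive results come from sparse bounds. Their main ingredient is a sublevel set estimate which holds uniformly over all unitary representations.
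\end{abstract}

\maketitle

\section{Introduction and the main results}

Stein \cite{Stein} proved that the spherical maximal function on $\R^n$, $n\geq3$, is bounded on $L^p$ if and only if $p>\frac{n}{n-1}$, and Bourgain \cite{Bo} obtained the same result in the plane. Cowling and Mauceri \cite{CM} found a second proof of Stein's theorem, in which the spherical measure is written as a superposition of the kernels $|x|^{-n+i\gamma}$. Much later, Lacey \cite{Lacey} showed that an $L^p$ improving estimate and a continuity estimate at a single scale lead to sparse bounds for the maximal function.

Ganguly and Thangavelu \cite{GT} combined these two ideas for the lacunary maximal function over Kor\'anyi spheres in the Heisenberg group. They resolve the measure into radially oscillating kernels, estimate each kernel in the unitary representations of the group, and deduce the two single scale properties. We apply this scheme to a different problem, the full maximal function over horizontal spheres in groups of step three and higher.

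Let $G$ be a stratified group of step $s$, with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$. We identify $\g_1$ with Euclidean $\R^n$ and call $n$ the rank of $G$. \emph{Throughout the paper $n\geq3$.} The free stratified group of rank $n$ and step $s$ is denoted by $F_{n,s}$. With $\sigma$ the normalised measure on $S^{n-1}$, the horizontal spherical means and their analogues of order $\alpha>0$ are
$$A_rf(x)=\int_{S^{n-1}}f(x\exp(r\om))\,d\sigma(\om),\qquad A^\alpha_rf=\frac{2}{\Gamma(\alpha)}\int_0^1(1-t^2)^{\alpha-1}t^{n-1}A_{rt}f\,dt.$$
We put $A_r^0=A_r$ and, for $f\in C_c(G)$,
$$M^\alpha f(x)=\sup_{r>0}|A_r^\alpha f(x)|,\qquad M=M^0.$$

The operator $M$ was introduced on the Heisenberg group by Nevo and Thangavelu \cite{NeT}. The sharp range there is due to Narayanan and Thangavelu \cite{NaT} and to M\"uller and Seeger \cite{MS}, who also treated M\'etivier groups and asked about general groups of step two. After a partial result of Liu and Yan \cite{LY}, Ryu and Seeger \cite{RS} proved the following.

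\begin{thm}[Ryu--Seeger]\label{thm:RS}
If $G$ has step at most two, then $M$ is bounded on $L^p(G)$ if and only if $p>\frac{n}{n-1}$.
\end{thm}

Thus in step two the brackets have no effect on the exponent. They have no effect on the lacunary maximal function in any step, since Govindan Sheri, Hickman and Wright \cite{GHW} showed that it is bounded for all $p>1$. This raises the question whether Theorem \ref{thm:RS} holds on all stratified groups. The answer is negative.

\begin{thm}\label{thm:nec}
Let $s\geq3$ and $0\leq\alpha<1$. If $M^\alpha$ is bounded on $L^p(F_{n,s})$, then
$$p>\frac{3}{2+\alpha}\qquad\text{and}\qquad p\geq\frac{1}{1+\alpha}\Big(2-\frac1{s-2}\Big).$$
In particular, Theorem \ref{thm:RS} fails on $F_{n,s}$ when $n\geq4$ and $s\geq3$, and when $n=3$ and $s\geq5$.
\end{thm}

Neither condition depends on $n$. The first is sharp in step three once the rank is large.

\begin{thm}\label{thm:three}
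Let $G$ have step three and rank $n\geq31$, and let $0\leq\alpha<1$. Then $M^\alpha$ is bounded on $L^p(G)$ for $p>\frac3{2+\alpha}$. In particular, $M$ is bounded on $L^p(F_{n,3})$ if and only if $p>\frac32$.
\end{thm}

The second condition is sharp in the limit $s\to\infty$, for every rank.

\begin{thm}\label{thm:all}
Let $0<\alpha<1$. On every stratified group of rank $n\geq 3$, $M^\alpha$ is bounded on $L^p$ for $p>\frac2{1+\alpha}$. If $p<\frac{2}{1+\alpha}$, it is unbounded on $L^p(F_{n,s})$ for all large $s$.
\end{thm}

For comparison, the method of rotations gives only $p>1/\alpha$, which degenerates as $\alpha\to0$. We know of no earlier result beyond that range for general groups of step three or more. For $\alpha=0$ and arbitrary $G$, our method gives
\begin{equation}\label{eq:eps}
\Big\|\sup_{1\leq r\leq2}|A_rf|\Big\|_2\leq C_\varepsilon\|(1+\Delta)^\varepsilon f\|_2\qquad\text{for every }\varepsilon>0,
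\end{equation}
where $\Delta\geq0$ is the sublaplacian. We have not been able to remove this $\varepsilon$ outside the cases covered by Theorems \ref{thm:RS} and \ref{thm:three}. We also leave open the endpoint $p=\frac2{1+\alpha}$ in Theorem \ref{thm:all}.

Both positive results are consequences of a sparse bound. A family $\mathcal S$ of dyadic cubes in $G$ is called sparse if its members $Q$ contain pairwise disjoint subsets of measure at least $|Q|/2$. Write $\la f\ra_{Q,p}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. Let $p_\alpha=\frac3{2+\alpha}$ under the hypotheses of Theorem \ref{thm:three}, and $p_\alpha=\frac2{1+\alpha}$ under those of Theorem \ref{thm:all}.

\begin{thm}\label{thm:sparse}
In either case, let $p_\alpha<p<2$. There is $q\in(p,\infty)$ such that, for all $f\in C_c(G)$ and all bounded compactly supported $g$, some sparse family $\mathcal S$ satisfies
$$\int_G M^\alpha f\,|g|\leq C\sum_{Q\in\mathcal S}|Q|\la f\ra_{Q,p}\la g\ra_{Q,q'}.$$
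\end{thm}

On the Heisenberg group, sparse bounds were obtained in \cite{BHRT,RSS} for horizontal spheres and in \cite{GT,Sr} for Kor\'anyi spheres. See \cite{Kim,Ryu} for recent work on related averages.

In \cite{GT} the oscillating kernels are estimated through an explicit formula of Cowling and Haagerup. In higher step we have no such formula. We replace it by a bound for the spectral measures of the horizontal vector fields, averaged over their directions (Proposition \ref{prop:wegner}). This bound is proved by induction on the step, combined with an induction on scales based on the conformal self-similarity of the sphere.

Section 2 collects the facts we need about unitary representations. The $L^2$ estimates are proved in Section 3, and the $L^p$ improving and continuity properties in Section 4. Section 5 contains the sparse bound and its consequences, and Section 6 the proof of Theorem \ref{thm:nec}.

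\section{Preliminaries}

All representations are unitary and act on separable Hilbert spaces. Implicit constants never depend on the representation.

\subsection{Sublaplacians}
Let $\pi$ be a representation of a stratified group. For $Y$ in the Lie algebra, define the self-adjoint operator $H(Y)$ by $\pi(\exp tY)=e^{itH(Y)}$. Each basis $\{Y_i\}$ of the first layer gives a sublaplacian $L=\sum H(Y_i)^2$. The heat kernels $h_t$ are dilates of one Schwartz function \cite{FS}. We have $e^{-tL}=\pi(h_t)$, and the smooth vectors form a core for $L$.

If $v$ lies in the spectral subspace $\{L\leq\mu\}$, then $v=\pi(h_{1/\mu})u$ with $\|u\|\leq e\|v\|$. Hence $v$ is smooth and
\begin{equation}\label{eq:bern}
\|H(Y)v\|\lesssim\mu^{m/2}|Y|\,\|v\|\qquad\text{for $Y$ in the $m$-th layer.}
\end{equation}
On $G$ we write $\Delta$ for the sublaplacian of an orthonormal basis, $|y|$ for the Carnot--Carath\'eodory norm, and $\tau_yf(x)=f(xy)$ for the right regular representation. Balls are taken in the metric $|x^{-1}y|$.

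\subsection{Negative powers}\label{ss:neg}
For $T\geq0$ and $0<b<1$, the spectral theorem defines $\la T^{-b}v,v\ra\in[0,\infty]$. We have
$$\la T^{-b}v,v\ra=c_b\int_0^\infty\sup_u\big\{2\,\mathrm{Re}\la u,v\ra-\la(\mu+T)u,u\ra\big\}\,\mu^{-b}d\mu,$$
where $u$ runs over a core, because the supremum equals $\la(\mu+T)^{-1}v,v\ra$. It follows that $T\mapsto T^{-b}$ is decreasing and convex in the sense of quadratic forms.

\subsection{Small central characters}
Let $F$ be a stratified group with last layer $\mathfrak f_s$. If $\pi$ is irreducible, then $H(Y)=\lambda_\pi(Y)\,\mathrm{Id}$ for $Y\in\mathfrak f_s$, where $\lambda_\pi\in\mathfrak f_s^*$. We need the following standard semicontinuity property; compare \cite{Ri}.

\begin{lem}\label{lem:usc}
Let $y\geq0$ belong to the group $C^*$-algebra $C^*(F)$. Suppose that $\|\pi(y)\|\leq B$ whenever $\pi$ is trivial on $\exp\mathfrak f_s$. Then there is $\kappa>0$ such that $\|\pi(y)\|\leq B+1$ for all irreducible $\pi$ with $|\lambda_\pi|\leq\kappa$.
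\end{lem}

\begin{proof}
Otherwise there are states $\phi_j=\la\pi_j(\cdot)v_j,v_j\ra$ with $\lambda_{\pi_j}\to0$ and $\phi_j(y)>B+1$. Let $\phi$ be a weak$^*$ limit point. It is positive, has norm at most one, and is invariant under translation by the central subgroup $\exp\mathfrak f_s$. Its GNS representation is therefore trivial on this subgroup. So $\phi(y)\leq B$, which is a contradiction.
\end{proof}

Since $h_t\in L^1(F)$, the Stone--Weierstrass theorem shows that $\psi(L)$ defines an element of $C^*(F)$ for every $\psi\in C_0([0,\infty))$.

\subsection{The measure on the sphere}
For $z\in I=[0,1]^{n-1}$ put
$$\om(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2}\in S^{n-1},\qquad e(z)=(1+|z|^2)\,(\om(z),1)\in\R^{n+1}.$$
In these coordinates $d\sigma$ is comparable to $dz$. The components of $e(z)$ form a basis of the span of $1,z_1,\dots,z_{n-1},|z|^2$, and this space is invariant under translations and dilations. So for each cube $J=z_J+K^{-1}I\subset I$ there is a linear map $\theta_J$ of $\R^{n+1}$ with
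\begin{equation}\label{eq:theta}
\theta_Je(z)=e(z_J+z/K),\qquad\|\theta_J^{-1}\|\lesssim K^2.
\end{equation}

\begin{lem}\label{lem:scalar}
For $0<a<1$ and $\xi\in\R^{n+1}$ we have $\int_I|\xi\cdot e(z)|^{-a}dz\lesssim|\xi|^{-a}$.
\end{lem}

\begin{proof}
Write $\xi=(h,\gamma)$. Since $n\geq3$, the coordinate $\om_1$ has a bounded density under $\sigma$. The integral is therefore at most a constant times $\int_{-1}^1\big||h|t+\gamma\big|^{-a}dt\lesssim(|h|+|\gamma|)^{-a}$.
\end{proof}

\section{$L^2$ estimates for the spherical means}

\subsection{A sublevel set estimate for operators}
We first prove an operator version of Lemma \ref{lem:scalar}. Fix $0<a<1$. For a representation $\pi$ of $F=F_{n+1,s}$ and a cube $J\subset I$, put
$$X_z=H(e(z)),\qquad L_J=\frac1{|J|}\int_JX_z^2\,dz,\qquad L=L_I.$$
The vectors $e(z)$, $z\in J$, span the first layer, so each $L_J$ is a sublaplacian. When $K$ is a power of two, partition $I$ into cubes $J$ of side $1/K$ and set
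$$\E_K(v)=\sum_J|J|\,\la L_J^{-a/2}v,v\ra.$$
Let $B_s(K)$ be the least constant such that $\E_K(v)\leq B_s(K)\E_1(v)$ for all $\pi$ and $v$. By direct integral decomposition it is enough to test irreducible $\pi$.

By \eqref{eq:theta} we have $L_J\gtrsim K^{-4}L$. Hence Section \ref{ss:neg} gives
\begin{equation}\label{eq:mono}
L_J^{-b}\lesssim K^{4b}L^{-b}\quad(0<b<1),\qquad \E_K(v)\leq\int_I\la|X_z|^{-a}v,v\ra\,dz.
\end{equation}
In particular $B_s(K)$ is finite. As $F$ is free, $\theta_J$ extends to an automorphism of $F$, and $L_J$ is the operator $L$ of the representation $\pi\circ\theta_J$. Applying the definition of $B_s$ to these representations, we obtain
\begin{equation}\label{eq:rescale}
\E_{KK'}(v)\leq B_s(K')\,\E_K(v).
\end{equation}

\begin{thm}\label{thm:sublevel}
For all $s\geq1$ and $\varepsilon>0$ we have $B_s(K)\leq C_{s,\varepsilon}K^\varepsilon$.
\end{thm}

The use of \eqref{eq:rescale} below is the familiar induction on scales of restriction theory. Splitting according to the size of the central character is in the spirit of Helffer and Nourrigat \cite{HN}.

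\begin{proof}
When $s=1$ the irreducible representations are characters, and $B_1(K)\lesssim1$ by \eqref{eq:mono} and Lemma \ref{lem:scalar}. Let $s\geq2$ and assume the result for $s-1$. Fix a large $K$, and write
$$B=B_{s-1}(K),\qquad W=\sum_J|J|L_J^{-a/2},\qquad\Pi_j=\mathbf 1_{[2^j,2^{j+1})}(L)\quad(j\in\mathbb Z).$$

\emph{Step 1: frequencies much larger than the central character.}
Choose a continuous $\psi$ supported in $[\frac12,4]$, with $0\leq\psi\leq1$ and $\psi=1$ on $[1,2]$. For $\mu>0$, the operator $\psi(L)(\mu+L_J)^{-a/2}\psi(L)$ comes from an element of $C^*(F)$. These elements converge in norm as $\mu\to0$, by \eqref{eq:mono} and the inequality
$$0\leq t^{-a/2}-(\mu+t)^{-a/2}\leq\mu^{1/2}t^{-(a+1)/2}.$$
So $\psi(L)W\psi(L)$ comes from a positive element of $C^*(F)$. A representation which is trivial on $\exp\mathfrak f_s$ is a representation of $F_{n+1,s-1}$, and there this element has norm at most $2B$. By Lemma \ref{lem:usc} there is $\kappa=\kappa(K)>0$ such that $\|\Pi_0W\Pi_0\|\leq2B+1$ whenever $\pi$ is irreducible and $|\lambda_\pi|\leq\kappa$.

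Now fix an irreducible $\pi$, and call $j$ good if $|\lambda_\pi|\leq\kappa2^{js/2}$. Composing $\pi$ with the dilation by $2^{-j/2}$ gives
$$\|\Pi_jW\Pi_j\|\leq(2B+1)2^{-aj/2}\qquad\text{for good }j.$$
For every $j$, \eqref{eq:mono} with $b=a$ gives $\|W\Pi_j\|\lesssim K^22^{-aj/2}$. Since $W\geq0$, these two bounds show that for good $j$ and $l$,
$$\|\Pi_jW\Pi_l\|\lesssim2^{-a(j+l)/4}\min\big\{B+1,\ K^22^{-a|j-l|/4}\big\}.$$
Let $\E_1(v)<\infty$ and put $v'=\sum_{j\text{ good}}\Pi_jv$. Schur's test gives
\begin{equation}\label{eq:high}
\E_K(v')\leq C(B+1)(\log K)\,\E_1(v),
\end{equation}
with $C$ independent of $K$.

\emph{Step 2: the remaining frequencies.}
Let $v''=v-v'$. We claim that
\begin{equation}\label{eq:low}
\int_I\la|X_z|^{-a}v'',v''\ra\,dz\leq C_K\,\E_1(v).
\end{equation}
If $\lambda_\pi=0$, then $v''\in\ker L$, and $v''=0$ because $\E_1(v)<\infty$. Otherwise a dilation reduces us to $|\lambda_\pi|=1$. Then $v''$ lies in the spectral subspace $\{L\leq2\kappa^{-2/s}\}$, and so $\|v''\|^2\lesssim_K\E_1(v)$.

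Since $\mathfrak f_s=[\mathfrak f_1,\mathfrak f_{s-1}]$, there is a unit vector $Z\in\mathfrak f_{s-1}$ for which the functional $\lambda_\pi([\,\cdot\,,Z])$ on $\mathfrak f_1$ has norm $\gtrsim1$. Put $b(z)=\lambda_\pi([e(z),Z])$. When $b(z)\neq0$, the vectors $e(z)$ and $Z$ generate a Heisenberg algebra. By the Stone--von Neumann theorem we may realise $X_z$ as multiplication by $t$, and $H(Z)$ as $\pm ib(z)\,d/dt$, on a space of vector valued $L^2$ functions on $\R$. In this model, \eqref{eq:bern} gives
$$\sup_t\|v''(t)\|^2\leq2\|v''\|\,\frac{\|H(Z)v''\|}{|b(z)|}\lesssim_K\frac{\|v''\|^2}{|b(z)|}.$$
Splitting $\int|t|^{-a}\|v''(t)\|^2dt$ at $|t|=|b(z)|$, we find that $\la|X_z|^{-a}v'',v''\ra\lesssim_K|b(z)|^{-a}\|v''\|^2$. Lemma \ref{lem:scalar} now proves \eqref{eq:low}.

\emph{Step 3: iteration.}
We have $\E_{K^{m+1}}(v)\leq2\E_{K^{m+1}}(v')+2\E_{K^{m+1}}(v'')$. Apply \eqref{eq:rescale} and \eqref{eq:high} to the first term, and \eqref{eq:mono} and \eqref{eq:low} to the second. This gives
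$$B_s(K^{m+1})\leq2C\big(B_{s-1}(K)+1\big)(\log K)\,B_s(K^m)+2C_K.$$
By the induction hypothesis we can fix $K$ so that the coefficient of $B_s(K^m)$ is at most $K^\varepsilon$. Then $B_s(K^m)\lesssim_KK^{m\varepsilon}$ for all $m$. The remaining powers of two are covered by \eqref{eq:rescale}.
\end{proof}

\subsection{Groups of arbitrary step}
We return to $G$. The next estimate bounds an averaged density of states, much as Wegner's estimate \cite{We} does for random operators.

\begin{prop}\label{prop:wegner}
Let $0<a<1$. For every representation $\pi$ of $G$, every vector $v$ and every $\gamma\in\R$,
$$\int_{S^{n-1}}\big\la\big(1+(H(\om)-\gamma)^2\big)^{-1}v,v\big\ra\,d\sigma(\om)\lesssim\big\la(1+\gamma^2+\Delta)^{-a/2}v,v\big\ra.$$
\end{prop}

\begin{proof}
The group $G\times\R$ is a quotient of $F_{n+1,s}$, so $(x,t)\mapsto e^{-i\gamma t}\pi(x)$ lifts to a representation of $F_{n+1,s}$. In this representation $X_z=(1+|z|^2)(H(\om(z))-\gamma)$, and $L$ is comparable to $\gamma^2+\Delta$ as a quadratic form. Finitely many rotations of $\om(I)$ cover the sphere. Hence, writing $m_z(v)=\la(1+X_z^2)^{-1}v,v\ra$, it is enough to show that
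\begin{equation}\label{eq:goal}
\int_Im_z(v)\,dz\lesssim\la(1+L)^{-a/2}v,v\ra.
\end{equation}

Suppose first that $v$ lies in the spectral subspace $\{2^j\leq L<2^{j+1}\}$ with $j\geq0$. Take $K=2^{js}$, and let $J$ be the cube of side $1/K$ containing $z$. The vector
$$u=(1+X_z^2)^{-1}v=\frac12\int_\R e^{-|t|}\pi(\exp te(z))v\,dt$$
is smooth, and $m_z(v)=\la u,v\ra=\|u\|^2+\|X_zu\|^2$. The adjoint action is polynomial, so \eqref{eq:bern} gives $\|H(Y)u\|\lesssim2^{js/2}|Y|\|v\|$ for $Y$ in the first layer. Taking $Y=e(z')-e(z)$ with $z'\in J$, we obtain
$$\la(1+L_J)u,u\ra\leq2m_z(v)+C2^{-js}\|v\|^2.$$
By Cauchy--Schwarz, $m_z(v)^2\leq\la(1+L_J)u,u\ra\la(1+L_J)^{-1}v,v\ra$. Therefore
$$m_z(v)\leq3\la L_J^{-a/2}v,v\ra+C2^{-js}\|v\|^2.$$
We integrate in $z$ and apply Theorem \ref{thm:sublevel} to get $\int_Im_z(v)\,dz\lesssim2^{js\varepsilon-ja/2}\|v\|^2$.

For general $v$ we sum over $j$, using the triangle inequality for the seminorm $(\int_Im_z\,dz)^{1/2}$ and the trivial bound on $\{L<1\}$. This proves \eqref{eq:goal} with any exponent smaller than $a-2s\varepsilon$ in place of $a$. Since $a<1$ and $\varepsilon>0$ were arbitrary, the proposition follows.
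\end{proof}

For $\chi\in C_c^\infty(0,\infty)$ we measure regularity in the radius by
$$\mathcal N_\beta(f)=\Big(\int_G\big\|\chi(r)A_rf(x)\big\|^2_{H^\beta(\R,\,dr)}\,dx\Big)^{1/2}.$$

\begin{prop}\label{prop:half}
If $\beta,b\geq0$ and $\beta+b<\frac12$, then $\mathcal N_\beta(f)\lesssim\|(1+\Delta)^{-b/2}f\|_2$.
\end{prop}

\begin{proof}
We work in the right regular representation. Fourier inversion in $r$ expresses $\chi(r)A_r$ as a superposition of the operators
$$T_\gamma=\int\chi(r)e^{-i\gamma r}A_r\,dr=\int_{S^{n-1}}\widehat\chi(\gamma-H(\om))\,d\sigma(\om).$$
They play the role of the convolutions with $|x|^{-Q+i\gamma}$ in \cite{GT}. Since $|\widehat\chi(t)|\lesssim(1+t^2)^{-1}$, Cauchy--Schwarz and Proposition \ref{prop:wegner} give
$$|\la T_\gamma f,g\ra|\lesssim\|(1+\gamma^2+\Delta)^{-a/4}f\|_2\,\|(1+\gamma^2+\Delta)^{-a/4}g\|_2.$$
Choose $a<1$ with $a>\frac12+\beta+b$. Then $b\leq a/2$, and so
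$$\|T_\gamma f\|_2\lesssim(1+|\gamma|)^{b-a}\|(1+\Delta)^{-b/2}f\|_2.$$
By Plancherel's theorem $\mathcal N_\beta(f)^2\approx\int(1+|\gamma|)^{2\beta}\|T_\gamma f\|_2^2\,d\gamma$, and the result follows.
\end{proof}

\begin{rem}
Differentiation in $r$ gives $\mathcal N_1(f)\lesssim\|(1+\Delta)^{1/2}f\|_2$. Interpolate this with Proposition \ref{prop:half}, taking $b=0$ and $\beta$ close to $\frac12$. For each $\varepsilon>0$ we get $\mathcal N_{\beta'}(f)\lesssim\|(1+\Delta)^\varepsilon f\|_2$ with some $\beta'>\frac12$. Sobolev embedding in $r$ then proves \eqref{eq:eps}.
\end{rem}

\subsection{Groups of step three}
In step three we can double the regularity. We begin by finding a subspace on which the cubic part of a representation vanishes. Characteristic classes are used in this way for forms of odd degree in \cite{DK}.

\begin{lem}\label{lem:iso}
If $n\geq31$ and $\xi\in\g^*$, there is a six dimensional subspace $V\subset\g_1$ such that $\xi([V,[V,V]])=0$.
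\end{lem}

\begin{proof}
Write $C(u,v,w)=\xi([u,[v,w]])$. By antisymmetry and the Jacobi identity, it is enough to find unit vectors $v_1,\dots,v_6$ such that
\begin{gather*}
C(v_j,v_j,v_i)=0\quad(i\neq j),\qquad v_i\cdot v_j=0\quad(i<j),\\
C(v_i,v_j,v_l)=C(v_j,v_l,v_i)=0\quad(i<j<l).
\end{gather*}
The left sides are sections of real line bundles over $(\R P^{n-1})^6$. The cohomology ring of this space modulo two is $\mathbb F_2[t_1,\dots,t_6]/(t_1^n,\dots,t_6^n)$. The direct sum of the bundles has top Stiefel--Whitney class
$$\prod_it_i^5\ \prod_{i<j}(t_i+t_j)\prod_{i<j<l}(t_i+t_j+t_l)^2.$$
This is a nonzero polynomial of degree $5+5+20<n$ in each variable. The class is therefore nonzero, and the sections have a common zero.
\end{proof}

For a square matrix $T$ let $D(T)=\det(1+|T|)$, where $|T|=(T^*T)^{1/2}$. We shall use the inequality $D(T+T')\leq D(T)D(T')$; see \cite{SS}.

\begin{prop}\label{prop:one}
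If $G$ has step three and $n\geq31$, then $\mathcal N_\beta(f)\lesssim\|f\|_2$ for all $\beta<1$.
\end{prop}

\begin{proof}
This time we use the oscillating kernels
$$S_\gamma f(x)=\int_{\R^n}e^{(i\gamma-1)|w|^2}f(x\exp w)\,dw=c\int_0^\infty e^{i\gamma u}e^{-u}u^{\frac n2-1}A_{\sqrt u}f(x)\,du.$$
Local Sobolev spaces are preserved by the substitution $u=r^2$. So by Plancherel's theorem it suffices to show that, for $0<a<1$ and $\Lambda\geq2$,
\begin{equation}\label{eq:S}
\int_{\Lambda\leq|\gamma|\leq2\Lambda}\|S_\gamma f\|_2^2\,d\gamma\lesssim\Lambda^{-2a}(\log\Lambda)\|f\|_2^2.
\end{equation}

For $x,w\in\g_1$ and $y=x+w$, the Baker--Campbell--Hausdorff formula gives
$$\exp x\,\exp w=\exp\big(\tfrac12[x,y]+\tfrac16[x+y,[x,y]]\big)\exp y.$$
The subgroup $\exp(\g_2\oplus\g_3)$ is abelian. After a Fourier transform along it, $S_\gamma$ becomes the operator on $L^2(\R^n)$ with kernel $e^{i\Phi(x,y)-|x-y|^2}$, where
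$$\Phi(x,y)=\tfrac12\xi([x,y])+\tfrac16\xi([x+y,[x,y]])+\gamma|x-y|^2.$$
We prove \eqref{eq:S} for these operators, uniformly in $\xi\in(\g_2\oplus\g_3)^*$.

Take $V$ from Lemma \ref{lem:iso}, and write $x=x'+x''$ with $x'\in V$ and $x''\in V^\perp$. For $\zeta\in V^\perp$ define a symmetric operator $\Sigma(\zeta)$ on $V$ by $v\cdot\Sigma(\zeta)v=\frac16\xi([v,[v,\zeta]])$. With $x''$ and $y''$ fixed, $\Phi$ has degree at most two in $(x',y')$, and its quadratic part is
$$x'\cdot(\gamma+\Sigma(y''))x'+y'\cdot(\gamma-\Sigma(x''))y'+x'\cdot\Gamma y'.$$
Here $\Gamma$ is an affine function of $(\gamma,x'',y'')$. Putting $x'=y'$ in the mixed terms shows that its symmetric part is
\begin{equation}\label{eq:sym}
\tfrac12(\Gamma+\Gamma^*)=\Sigma(y''-x'')-2\gamma.
\end{equation}

Let $U=U(\gamma,x'',y'')$ be the operator on $L^2(V)$ with kernel $e^{i\Phi-|x'-y'|^2}$. The kernel of $U^*U$ has modulus $c\exp(-|d|^2/2-|\Gamma d|^2/8)$, where $d$ is the difference of its two variables. Hence
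\begin{equation}\label{eq:U1}
\|U\|\lesssim D(\Gamma)^{-1/2}.
\end{equation}
Next let $U_i=U(\gamma_i,x_i'',y'')$ for $i=1,2$, with matrices $\Gamma_i$, and put $w_i=y''-x_i''$. The kernel of $U_1U_2^*$ is a Gaussian integral in $y'$, and the quadratic part of its phase has matrix
$$\Theta=\gamma_1-\gamma_2+\Sigma(w_1)-\Sigma(w_2).$$
This kernel is therefore $O\big(D(\Theta)^{-1/2}e^{-|x_1'-x_2'|^2/2}\big)$, which gives
\begin{equation}\label{eq:U2}
\|U_1U_2^*\|\lesssim D(\Theta)^{-1/2}.
\end{equation}
By \eqref{eq:sym}, the symmetric part of $\Theta-\Gamma_1+\Gamma_2$ is the scalar $3(\gamma_1-\gamma_2)$. All six singular values of this matrix are thus at least $3|\gamma_1-\gamma_2|$, and so
$$D(\Theta)D(\Gamma_1)D(\Gamma_2)\geq(1+|\gamma_1-\gamma_2|)^6.$$
The geometric mean of the bounds from \eqref{eq:U1} and \eqref{eq:U2}, with weights $\frac23$ and $\frac13$, now gives
\begin{equation}\label{eq:U3}
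\|U_1U_2^*\|\lesssim\frac{D(\Gamma_1)^{-1/6}D(\Gamma_2)^{-1/6}}{1+|\gamma_1-\gamma_2|}.
\end{equation}

Fix $\gamma$ with $|\gamma|\geq\Lambda$, fix one of $x''$ and $y''$, and regard $\Gamma$ as a function of $w=y''-x''$. We claim that
\begin{equation}\label{eq:det}
\int_{V^\perp}D(\Gamma)^{-1/6}e^{-|w|^2}dw\lesssim\Lambda^{-a}.
\end{equation}
On a ray $w=t\om$, $\det\Gamma$ is a polynomial in $t$ of degree at most six. By \eqref{eq:sym} its modulus at $t=0$ is at least $\Lambda^6$. If $t_j$ are its complex roots, then
$$D(\Gamma)^{-1/6}\leq|\det\Gamma|^{-a/6}\leq\Lambda^{-a}\prod_j\Big|1-\frac t{t_j}\Big|^{-a/6}\leq\Lambda^{-a}\prod_j\Big(1+\frac{t}{|t-t_j|}\Big)^{a/6}.$$
As $a<1$, polar coordinates and H\"older's inequality prove \eqref{eq:det}.

Finally, consider $\mathbf S:f\mapsto(S_\gamma f)_{\Lambda\leq|\gamma|\leq2\Lambda}$. In the variables $(\gamma,x'')$, the operator $\mathbf{SS}^*$ has the operator valued kernel $\int e^{-|w_1|^2-|w_2|^2}U_1U_2^*\,dy''$. We apply Schur's test with $(\gamma_1,x_1'')$ fixed, and integrate \eqref{eq:U3} in $w_2$, then in $\gamma_2$, and then in $w_1$. By \eqref{eq:det} these integrations contribute $\Lambda^{-a}$, $\log\Lambda$ and $\Lambda^{-a}$. This proves \eqref{eq:S}.
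\end{proof}

\section{The $L^p$ improving and continuity properties}

In this section and the next we assume the hypotheses of Theorem \ref{thm:three} or of Theorem \ref{thm:all}. Put $\beta_0=1$ in the first case and $\beta_0=\frac12$ in the second. Then $\mathcal N_\beta(f)\lesssim\|f\|_2$ for $\beta<\beta_0$, and $p_\alpha=(1+2\beta_0)/(\alpha+2\beta_0)$.

Let $\nu$ be the measure $(1-e^{-2u})^{\alpha-1}du$ on $(0,1)$ if $\alpha>0$, and the Dirac mass at $0$ if $\alpha=0$. Define the truncated means
$$\widetilde A_rf=\int A_{re^{-u}}f\,d\nu(u).$$
For $f\geq0$ we have $A_r^\alpha f\lesssim\sum_{m\geq0}e^{-nm}\widetilde A_{re^{-m}}f$. Consequently
\begin{equation}\label{eq:trunc}
M^\alpha f\lesssim\sup_{r>0}\widetilde A_r|f|.
\end{equation}
Fix $\delta=1/100$ and let $\mathcal Mf=\sup|\widetilde A_rf|$, where $r$ ranges over the rational points of $[\delta^2/2,\delta/2]$. Restricting to rational $r$ changes nothing for continuous $f$, and it lets estimates pass from $C_c^\infty$ to $L^p$ by density.

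\begin{thm}\label{thm:local}
For $p_\alpha<p<2$ there are $q\in(p,\infty)$ and $\eta>0$ such that
$$\|\mathcal Mf\|_q\lesssim\|f\|_p,\qquad\|\mathcal M(f-\tau_yf)\|_q\lesssim|y|^\eta\|f\|_p\quad(y\in G).$$
\end{thm}

\begin{proof}
Choose $\chi$ equal to one on $[\delta^2/6,\delta]$. Decompose the function $u\mapsto\chi(e^u)A_{e^u}f(x)$ into inhomogeneous Littlewood--Paley pieces, indexed by $j\geq0$. This is a dyadic decomposition in the Mellin variable. Let $\mathcal M_jf(x)$ be the supremum in $u$ of the modulus of the $j$-th piece. The translate of $\nu$ by $h$ differs from $\nu$ by $O(|h|^\alpha)$ in total variation. So convolution with $\nu$ gains a factor $2^{-j\alpha}$ on the $j$-th piece, and
\begin{equation}\label{eq:sum}
\mathcal Mf\lesssim\sum_{j\geq0}2^{-j\alpha}\mathcal M_jf.
\end{equation}

Bernstein's inequality in $u$ gives $\|\mathcal M_jf\|_1\lesssim2^j\|f\|_1$ and $\|\mathcal M_jf\|_2\lesssim2^{j(1/2-\beta)}\mathcal N_\beta(f)$. Interpolating, we obtain
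\begin{equation}\label{eq:i1}
\|\mathcal M_jf\|_{p_0}\lesssim2^{j(1/p_0-2\beta/p_0')}\|f\|_{p_0},\qquad1\leq p_0\leq2,\quad0\leq\beta<\beta_0.
\end{equation}
Since $p>p_\alpha$, we can fix $\beta<\beta_0$ with $1/p-2\beta/p'<\alpha$.

Proposition \ref{prop:half} also gives $\|\mathcal M_jf\|_2\lesssim2^{j/2}\|(1+\Delta)^{-1/8}f\|_2$. Writing $(1+\Delta)^{-1/8}$ in terms of the heat kernel and using Young's inequality, we see that it maps $L^{p_1}$ to $L^2$ for some $p_1<2$. Moreover $\|f-\tau_yf\|_2\leq|y|\,\|\Delta^{1/2}f\|_2$. By interpolation and duality, $(1+\Delta)^{-1/8}(1-\tau_y)$ therefore has norm $O(|y|^{1/4})$ on $L^2$. Hence
\begin{equation}\label{eq:i2}
\|\mathcal M_jf\|_2\lesssim2^{j/2}\|f\|_{p_1},\qquad\|\mathcal M_j(f-\tau_yf)\|_2\lesssim2^{j/2}|y|^{1/4}\|f\|_2.
\end{equation}

The estimate \eqref{eq:i1} and the first estimate in \eqref{eq:i2} also hold for $\mathcal M_j(1-\tau_y)$. We interpolate the three estimates for this operator with weights $1-2\theta$, $\theta$ and $\theta$, defining $p_0$ and $q$ by
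$$\frac1p=\frac{1-2\theta}{p_0}+\frac\theta{p_1}+\frac\theta2,\qquad\frac1q=\frac{1-2\theta}{p_0}+\theta.$$
Then $q>p$, and $p_0\to p$ as $\theta\to0$. For small $\theta>0$ we thus have
$$\|\mathcal M_j(f-\tau_yf)\|_q\lesssim2^{j(\alpha-c)}|y|^{\theta/4}\|f\|_p$$
with $c>0$. The same interpolation without $1-\tau_y$ gives $\|\mathcal M_jf\|_q\lesssim2^{j(\alpha-c)}\|f\|_p$. Both assertions now follow from \eqref{eq:sum}.
\end{proof}

\section{Sparse bounds and their consequences}

We use the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. There are finitely many systems of cubes in $G$ with the following properties. In each system the cubes of generation $m\in\mathbb Z$ partition $G$, and these partitions are nested. A cube of generation $m$ lies between two concentric balls of radii $\delta^m/12$ and $4\delta^m$. Every ball of radius $\delta^{m+1}$ is contained in a cube of generation $m$ from one of the systems.

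For a cube $Q$ of generation $m$, let $V_Q=\{x:B(x,\delta^{m+1})\subset Q\}$ and
$$\mathcal M_Qf=\mathbf 1_{V_Q}\sup_{\delta^{m+2}/2\leq r\leq\delta^{m+1}/2}|\widetilde A_rf|,$$
again with $r$ rational. This function is supported in $Q$ and depends only on $f\mathbf 1_Q$. The following stopping time argument is a version of Lacey's \cite{Lacey}; see also \cite{BHRT,GT}.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $q$ and $\eta$ from Theorem \ref{thm:local}. We may assume that $f,g\geq0$. By \eqref{eq:trunc}, $M^\alpha f\lesssim\sup_Q\mathcal M_Qf$, where $Q$ runs over all the systems. The sparse forms of $(f,g)$ have a finite supremum, by \eqref{eq:form} below. By monotone convergence it is therefore enough to prove a uniform sparse bound for $\sup_{Q\in\mathcal Q}\mathcal M_Qf$, where $\mathcal Q$ is a finite subset of one system. Choose disjoint sets $E_Q\subset Q$ so that this supremum equals $\sum_{\mathcal Q}\mathbf 1_{E_Q}\mathcal M_Qf$, and put $g_Q=g\mathbf 1_{E_Q}$.

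Fix a cube $Q_0$, and normalise so that $\la f\ra_{Q_0,p}=\la g\ra_{Q_0,q'}=1$. (If either average vanishes, the cubes inside $Q_0$ contribute nothing.) Let $\mathcal P$ consist of the maximal subcubes $P$ with $\la f\ra_{P,p}>4$ or $\la g\ra_{P,q'}>4$. Then $\sum_{\mathcal P}|P|\leq|Q_0|/2$. Let $\mathcal Q_0$ be the set of cubes of $\mathcal Q$ which lie in $Q_0$ but in no member of $\mathcal P$. We shall prove that
\begin{equation}\label{eq:stop}
\sum_{Q\in\mathcal Q_0}\int g_Q\,\mathcal M_Qf\lesssim|Q_0|.
\end{equation}
Applying this first to the maximal cubes of $\mathcal Q$, and then repeatedly to the stopping cubes, produces the sparse family.

Write $f\mathbf 1_{Q_0}=h+\sum_{\mathcal P}b_P$, where $b_P=(f-\la f\ra_{P,1})\mathbf 1_P$. Then $\|h\|_\infty\lesssim1$ and $\sum\|b_P\|_p^p\lesssim|Q_0|$. As the sets $E_Q$ are disjoint, $h$ contributes $O(|Q_0|)$ to \eqref{eq:stop}.

For $Q\in\mathcal Q_0$ of generation $m$ and $i\geq1$, let $b_{Q,i}$ be the sum of those $b_P$ for which $P\subset Q$ has generation $m+i$. Linearising the supremum, choose a linear operator $T$ which is pointwise dominated by $\mathcal M_Q$ and satisfies $Tb_{Q,i}\geq\frac12\mathcal M_Qb_{Q,i}$. Put $\phi=T^*g_Q$. If $P$ has generation $m+i$ and $x\in P$, then the difference between $\phi(x)$ and the mean of $\phi$ on $P$ is at most a constant times the average of $|\phi(x)-\phi(xy)|$ over $|y|\leq8\delta^{m+i}$. Each $b_P$ has mean zero. So the rescaled and dualised form of Theorem \ref{thm:local} gives
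$$\int g_Q\,\mathcal M_Qb_{Q,i}\lesssim\|b_{Q,i}\|_p\sup_{|y|\leq8\delta^{m+i}}\|\phi-\tau_y\phi\|_{p'}\lesssim\delta^{i\eta}|Q|\la b_{Q,i}\ra_{Q,p}\la g_Q\ra_{Q,q'}.$$
Since $\la g_Q\ra_{Q,q'}\leq4$ and $q'<p'$, we have $\la g_Q\ra_{Q,q'}^{p'}\lesssim\la g_Q\ra_{Q,q'}^{q'}$. By H\"older's inequality,
$$\sum_{Q\in\mathcal Q_0}|Q|\la b_{Q,i}\ra_{Q,p}\la g_Q\ra_{Q,q'}\lesssim\Big(\sum_Q\|b_{Q,i}\|_p^p\Big)^{1/p}\Big(\sum_Q\|g_Q\|_{q'}^{q'}\Big)^{1/p'}\lesssim|Q_0|,$$
because for fixed $i$ each $b_P$ occurs at most once. Summing over $i$ proves \eqref{eq:stop}.
\end{proof}

H\"older's inequality and the dyadic maximal theorem give the standard estimate
\begin{equation}\label{eq:form}
\sum_{Q\in\mathcal S}|Q|\la f\ra_{Q,p}\la g\ra_{Q,q'}\lesssim\|f\|_t\|g\|_{t'},\qquad p<t<q,
\end{equation}
uniformly over sparse families $\mathcal S$. Thus $M^\alpha$ is bounded on $L^t$ for exponents $t$ arbitrarily close to $p_\alpha$. It is also bounded on $L^\infty$. Interpolation proves the boundedness assertions of Theorems \ref{thm:three} and \ref{thm:all}.

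Bernicot, Frey and Petermichl \cite{BFP} proved that \eqref{eq:form} remains true with the norms of $L^t(w)$ and $L^{t'}(w^{1-t'})$, provided that $w$ lies in the Muckenhoupt class $A_{t/p}$ and in the reverse H\"older class $\mathrm{RH}_{(q/t)'}$. This gives a weighted result.

\begin{thm}
With $p$ and $q$ as in Theorem \ref{thm:sparse}, $M^\alpha$ is bounded on $L^t(w)$ whenever $p<t<q$ and $w\in A_{t/p}\cap\mathrm{RH}_{(q/t)'}$.
\end{thm}

\section{Necessary conditions}

It remains to prove Theorem \ref{thm:nec}, which also gives the sharpness assertions in Theorems \ref{thm:three} and \ref{thm:all}. The idea is that from step three onwards a single central variable can record the slope of a horizontal segment. The length of the segment is then determined by its starting point and at most three functions of its endpoint, however large $n$ is.

\subsection{A family of actions}
Let $1\leq m\leq s-2$, and put $\varphi(u)=u^m(1-u)$ and $c=\int_0^1\varphi>0$. Write points of $\R^n\times\R$ as $(x,z)$, where now $x=(x',x_n)$ with $x'\in\R^{n-1}$. The vector fields
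$$\partial_{x_i}+\varphi'(x_n)x_i\,\partial_z\quad(1\leq i<n),\qquad\partial_{x_n}$$
generate a nilpotent Lie algebra of step at most $m+2\leq s$. They therefore define a right action of $F_{n,s}$ on $\R^{n+1}$, which preserves Lebesgue measure. For $w\in\R^n$ with $w_n\neq0$, put $y=x+w$ and $v=w'/w_n$. Then $(x,z)\cdot\exp w=(y,z+\Omega)$, and an integration by parts gives
\begin{equation}\label{eq:lens}
\begin{split}
\Omega&=\int_{x_n}^{y_n}\varphi'(u)\,v\cdot\big(x'+(u-x_n)v\big)\,du\\
&=\varphi(y_n)\,v\cdot y'-\varphi(x_n)\,v\cdot x'-|v|^2\int_{x_n}^{y_n}\varphi(u)\,du.
\end{split}
\end{equation}

Suppose that $M^\alpha$ is bounded on $L^p(F_{n,s})$ with $p<\infty$. By Calder\'on's transference argument \cite{Ca}, the corresponding maximal operator of this action is bounded on $L^p(\R^{n+1})$. Indeed, restrict to radii $r\leq R$ and apply the inequality on the group to $g\mapsto f((x,z)\cdot g)$, multiplied by a cutoff which equals one for $|g|\leq2R$ and vanishes for $|g|\geq3R$. Then integrate in $(x,z)$, divide by the volume of the ball of radius $R$, and let $R\to\infty$. By monotone convergence the bound extends to nonnegative lower semicontinuous functions. From now on $A_r^\alpha$ and $M^\alpha$ refer to the action.

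\subsection{The first condition}
Take $m=1$, and let $\Psi(y,z)=(y_n-1,\,|y'|^2-1,\,z)\in\R^3$. This is a submersion on the bounded set $\{|\Psi|<\frac12\}$. In analogy with Stein's example \cite{Stein}, put
$$f=|\Psi|^{-2-\alpha}\big(\log(1/|\Psi|)\big)^{-1}\mathbf 1_{\{|\Psi|<1/2\}}.$$
Since $\alpha<1$, we have $f\in L^p$ for $p\leq\frac3{2+\alpha}$. We show that $M^\alpha f=\infty$ on an open set.

Consider $\Psi((x,z)\cdot\exp w)$ near the point $x=e_1$, $z=2c$, $w=e_2-e_1+e_n$, where it vanishes. By \eqref{eq:lens} it depends on $w$ only through $w_n$, $|w|$ and $x'\cdot w'$. These three functions have independent differentials at that point. Moreover, with $(x,z)$ fixed and modulo $dy_n=dw_n$, we have there
$$d\Omega=-c\,d|w|^2,\qquad d|y'|^2=d|w|^2+2\,d(x'\cdot w').$$
So, for all $(x,z)$ near $(e_1,2c)$, the components of $\Psi$ are part of a local coordinate system in $w$ whose range meets $\{\Psi=0\}$. In these coordinates $|w|=\rho(\Psi)$, where $\rho$ is smooth and has nonvanishing differential.

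Take $r=\rho(0)$. If $\alpha=0$, then $A_rf(x,z)$ dominates a multiple of the integral of $f$ over a piece of the surface $\{\rho=r\}$ through the origin of $\R^3$. If $\alpha>0$, then $A_r^\alpha f(x,z)$ dominates a multiple of the integral of $|\Psi|^{\alpha-1}f$ over a truncated cone on which $r-\rho\approx|\Psi|$. In both cases, for some $t_0>0$,
$$A_r^\alpha f(x,z)\gtrsim\int_0^{t_0}\frac{dt}{t\log(1/t)}=\infty.$$
Hence $p>\frac3{2+\alpha}$.

\subsection{The second condition}
Take $m=s-2$. For small $\varepsilon>0$ and a large constant $C$, let $f$ be the indicator function of
$$\{(y,z):|y'|<C,\ |y_n-1|<\varepsilon,\ |z|<C\varepsilon\}.$$
Then $\|f\|_p\approx\varepsilon^{2/p}$. Suppose that
\begin{equation}\label{eq:centres}
|x'|\leq1,\qquad|x_n|\leq\varepsilon^{1/m},\qquad c\leq z\leq2c,
\end{equation}
and choose $r=(1-x_n)(1+z/c)^{1/2}$. If $r-\varepsilon\leq|w|\leq r$ and $|y_n-1|<\varepsilon$, then
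$$|v|^2=\frac{|w|^2}{w_n^2}-1=\frac zc+O(\varepsilon).$$
Also $\varphi(x_n)$ and $\varphi(y_n)$ are $O(\varepsilon)$, and $\int_{x_n}^{y_n}\varphi=c+O(\varepsilon)$. By \eqref{eq:lens} we get $z+\Omega=O(\varepsilon)$, so that $f((x,z)\cdot\exp w)=1$.

On each sphere of radius between $r-\varepsilon$ and $r$, the condition $|y_n-1|<\varepsilon$ defines a band of measure comparable to $\varepsilon$, because $w_n/|w|$ stays away from $\pm1$. Therefore $M^\alpha f\gtrsim\varepsilon^{1+\alpha}$ on the set \eqref{eq:centres}, which has measure comparable to $\varepsilon^{1/m}$. Boundedness on $L^p$ forces
$$\varepsilon^{1+\alpha+\frac1{mp}}\lesssim\varepsilon^{2/p}.$$
Letting $\varepsilon\to0$ gives $(1+\alpha)p\geq2-\frac1{s-2}$. This completes the proof of Theorem \ref{thm:nec}. \qed

\end{document}
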